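\documentclass[12pt,a4paper]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\FF}{\mathcal F}

\begin{document}

\noindent{\Large\scshape Two fans in a once punctured disk}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\em Abstract.}
Parlier and Pournin proved that the flip-graph of a once punctured disk with $n$ marked points on its boundary has diameter $2n-2$. We give a proof in which the lower bound is a direct count, with no induction and no contraction of flip sequences. It uses two mirror-image fans based at neighboring boundary points. A Euclidean version of these fans shows that the largest diameter of the flip-graph of a convex $n$-gon with one puncture is exactly $2n-6$, which closes a gap left by the same authors.

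\section{Introduction}

The flip-graph of a surface with marked points records how its triangulations can be changed into one another, one arc at a time. For a convex $n$-gon with $n>12$, this graph has diameter $2n-10$. The difficult half of this statement is the lower bound, obtained for large $n$ by Sleator, Tarjan, and Thurston using hyperbolic volumes \cite{STT}, and for all $n>12$ by Pournin using a combinatorial induction \cite{Pournin}. Here we are concerned with the flip-graph $\T_n$ of a disk with $n$ marked points on its boundary and one, the puncture, in its interior. Our aim is a short proof of the following theorem of Parlier and Pournin \cite{PP}.

\begin{theorem}\label{thm:main}
The graph $\T_n$ has diameter $2n-2$ for all $n\geq1$.
\end{theorem}

In \cite{PP}, the lower bound is proved by induction for a pair of zigzag triangulations. One deletes a boundary vertex from every triangulation along a geodesic, checks that this produces a path between the two zigzags of the next smaller size, and shows that at least two flips have disappeared. This method is also used for other surfaces in \cite{PPP,PPfilling,Pournin}. It can be avoided for the punctured disk by choosing a different pair. We exhibit two fans such that all $n$ arcs of the first cross each of $n-1$ arcs of the second. None of these $n-1$ arcs can appear before the $n$-th flip, and they appear one at a time. This gives $2n-2$.

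The closest earlier argument is that of Ceballos and Pilaud \cite{CP}, who report that Lebrun found it independently. They use this kind of count to show that two stars are at distance $2n-2$ in the graph $\D_n$ of the type~D associahedron. That graph contains $\T_n$ but, as pointed out in \cite{PP}, one of the two stars lies outside $\T_n$. Thus the counting idea is theirs, and our contribution is a pair of vertices of $\T_n$ to which it applies. Opposite fans have been used before to obtain large flip distances in non-convex polygons \cite{HNU}. For the upper bound we keep the argument of \cite{PP}, itself modeled on \cite{STT}, and we give it in full.

Now let $P$ be a convex Euclidean $n$-gon with a puncture, and require the arcs to be line segments. It is shown in \cite{PP} that the resulting flip-graph has diameter at most $2n-6$, and at least $2n-8$ for a suitable puncture. That lower bound depends on the main result of \cite{Pournin}. Straight fans remove this dependence and give the exact value.

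\begin{theorem}\label{thm:geom}
Let $P$ be a convex $n$-gon, where $n\geq3$. The maximum, over all placements of a puncture in $P$, of the diameter of the flip-graph of the punctured polygon is $2n-6$.
\end{theorem}

Section \ref{sec:prelim} fixes the terminology. Theorems \ref{thm:main} and \ref{thm:geom} are proved in Sections \ref{sec:disk} and \ref{sec:geom}. No earlier result on flip distances is used in either proof.

\section{Preliminaries}\label{sec:prelim}

We first describe the topological flip-graph, then a notation for its arcs, and finally its Euclidean counterpart. Everything in this section is standard.

\subsection{Topological flip-graphs}

Let $\Delta_n^\star$ be a closed disk with marked points $a_0,\dots,a_{n-1}$ in cyclic order on its boundary and a marked point $p$ in its interior. The \emph{boundary edges} are the pieces of the boundary between consecutive marked points. An \emph{arc} is a simple path between two possibly equal marked points, whose interior avoids $p$ and the boundary. Arcs are taken up to isotopy, and those that can be deformed to a point or to a boundary edge are excluded. Two arcs \emph{cross} when they cannot be drawn with disjoint interiors.

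A loop based at $p$ encloses no marked point, so no arc has both ends at $p$. We call an arc a \emph{spoke} if it has one end at $p$ and a \emph{chord} otherwise. There are exactly $n$ spokes, one for each $a_i$. Note that a loop based at $a_i$ that surrounds $p$ counts as a chord when $n\geq2$.

A \emph{triangulation} is a maximal collection of arcs, no two of which cross. It cuts $\Delta_n^\star$ into triangles, where two sides of a triangle may be the same arc. If it has $e$ arcs and $t$ triangles, then $t=e$ by Euler's formula and $3t=2e+n$ by counting sides. Hence \emph{every triangulation has exactly $n$ arcs}, and any $n$ distinct, pairwise non-crossing arcs form a triangulation.

An arc that separates two distinct triangles is a diagonal of the quadrilateral they form, and to \emph{flip} it is to replace it by the other diagonal. The graph $\T_n$ has the triangulations of $\Delta^\star_n$ as its vertices and the flips as its edges.

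\subsection{Arcs in the half-plane}

Take for $\Delta_n^\star$ the unit disk, with $p=0$ and the $a_i$ at the $n$-th roots of unity. The closed upper half-plane covers $\Delta_n^\star\setminus\{p\}$ by the map $z\mapsto\exp(2\pi\sqrt{-1}\,z/n)$, which sends the integer $i$ to $a_{i\bmod n}$ and is injective on half-open vertical strips of width $n$. The vertical half-line above an integer $i$ projects to a spoke, denoted by $\sigma_i$. For integers $i$ and $j$ with $2\leq j-i\leq n$, the semicircle from $i$ to $j$ projects to a chord, denoted by $[i,j]$. Its length $j-i$ is an isotopy invariant, and it is a loop when that length is $n$.

\begin{proposition}\label{prop:cross}
If $i<k<j$, then the chord $[i,j]$ crosses the spoke $\sigma_k$ and every chord $[k,l]$ such that $l>j$.
\end{proposition}
\begin{proof}
Any representative of $[i,j]$ lifts to a simple path from $i$ to $j$. By the Jordan curve theorem, this path separates $k$ from $l$ and from infinity within the half-plane. Any representative of $[k,l]$ or $\sigma_k$ lifts to a path from $k$ to $l$ or to infinity, so the interiors of the two lifts meet.
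\end{proof}

\subsection{Geometric flip-graphs}

Let $P$ be a convex polygon with vertices $a_0,\dots,a_{n-1}$ in cyclic order, and let $P^\star$ be $P$ together with an interior point $p$. The spokes of $P^\star$ are the segments $pa_i$, and its chords are the diagonals of $P$ that avoid $p$. Triangulations are defined from these arcs as above, and again have $n$ arcs. An arc can be flipped when its two triangles form a quadrilateral whose angles are all less than $\pi$. We write $\FF(P^\star)$ for the resulting flip-graph.

\section{The punctured disk}\label{sec:disk}

When $n=1$, the spoke is the only arc and $\T_1$ has a single vertex, so Theorem \ref{thm:main} holds. We assume in this section that $n\geq2$, and start with the upper bound. Call \emph{star} the triangulation made of the $n$ spokes.

\begin{lemma}\label{lem:upper}
Every triangulation of $\Delta_n^\star$ is at most $n-1$ flips away from the star.
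\end{lemma}
\begin{proof}
Let $T$ be a triangulation that contains a chord. In a triangle of $T$ with a corner at $p$, the two sides at that corner are spokes, possibly equal, and the third side is a chord or a boundary edge. If all these third sides were boundary edges, then the triangles around $p$ would fill the disk and $T$ would have no chord. So one of them is a chord $\gamma$. Since $\gamma$ occurs only once among the sides of its triangle at $p$, it can be flipped. The new arc starts at the corner opposite $\gamma$, and is therefore a spoke.

In this way the chords of $T$ can be replaced by spokes, one flip at a time. As $p$ is a vertex of $T$, at least one of the $n$ arcs of $T$ is already a spoke.
\end{proof}

For the lower bound, consider the two fans
\[
F_n^-=\{\sigma_0\}\cup\{[0,j]:2\leq j\leq n\}
\quad\mbox{and}\quad
F_n^+=\{\sigma_1\}\cup\{[i,1]:1-n\leq i\leq-1\}
\]
shown in Fig.~\ref{fig:fans}. The half-line and the $n-1$ semicircles that define $F_n^-$ have disjoint interiors, all contained in the strip $0\leq\mathrm{Re}\,z<n$. They project to $n$ distinct, pairwise non-crossing arcs, so $F_n^-$ is a triangulation. So is $F_n^+$, its image under the reflection that exchanges $0$ and $1$.

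\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (-4.6,0)--(5.6,0);
\foreach \r in {1,1.5,2,2.5}{
  \draw[thick] (0,0) arc (180:0:\r);
  \draw[thick,dashed] (1,0) arc (0:180:\r);
}
\draw[thick] (0,0)--(0,3) node[above] {$\sigma_0$};
\draw[thick,dashed] (1,0)--(1,3) node[above] {$\sigma_1$};
\foreach \x in {-4,...,5}{
  \fill (\x,0) circle (1.6pt);
  \node[below] at (\x,0) {$\x$};
}
\end{tikzpicture}
\caption{One lift of each arc of $F_5^-$ (solid) and of $F_5^+$ (dashed).}\label{fig:fans}
\end{figure}

\begin{lemma}\label{lem:lower}
The distance between $F_n^-$ and $F_n^+$ in $\T_n$ is at least $2n-2$.
\end{lemma}
\begin{proof}
A chord $[i,1]$ of $F_n^+$ and a chord $[0,j]$ of $F_n^-$ satisfy $i<0<1<j$. By Proposition~\ref{prop:cross}, the former crosses both the latter and $\sigma_0$. Thus every chord of $F_n^+$ crosses every arc of $F_n^-$.

Along a path from $F_n^-$ to $F_n^+$, consider the first flip that introduces a chord of $F_n^+$. Once this flip is done, all $n$ arcs of $F_n^-$ are absent, so at least $n$ flips have been performed. The other $n-2$ chords of $F_n^+$ are still missing, so at least $n-2$ flips remain.
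\end{proof}

By Lemma \ref{lem:upper}, any two triangulations are joined through the star by a path of length at most $2n-2$. Together with Lemma \ref{lem:lower}, this proves Theorem \ref{thm:main}.

\begin{remark}
Parlier and Pournin suggest in \cite{PP} that their zigzags may remain at distance $2n-2$ in the larger graph $\D_n$. We do not decide this, but the fans do have that property. Let $n\geq3$. In the tagged model of \cite{FST}, with each notched spoke drawn as the loop around it, the vertices of $\D_n$ are the sets of $n$ pairwise compatible arcs, where two arcs are compatible if they do not cross or are both loops. Adjacent vertices differ by one arc. By Proposition \ref{prop:cross}, each arc of $F_n^+$ is compatible with at most one arc of $F_n^-$. After at most $n-2$ steps from $F_n^-$, two arcs of $F_n^-$ are still present, so no arc of $F_n^+$ is. At least $n$ further steps are needed, exactly as for the two stars of \cite{CP}.
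\end{remark}

\section{Punctured Euclidean polygons}\label{sec:geom}

We turn to Theorem \ref{thm:geom}. Its upper bound comes from \cite{PP} and, as before, we prove it first.

\begin{lemma}\label{lem:gupper}
Wherever the puncture is placed, $\FF(P^\star)$ has diameter at most $2n-6$.
\end{lemma}
\begin{proof}
The flips in the proof of Lemma \ref{lem:upper} can all be performed in $P^\star$. Indeed, in the quadrilateral around the chord $\gamma$, the angles at the two ends of $\gamma$ are contained in angles of $P$, and the other two are angles of triangles. All four are less than $\pi$. Moreover, a triangulation of $P^\star$ has at least three spokes because its angles at $p$ are less than $\pi$. It is therefore at most $n-3$ flips away from the star.
\end{proof}

The triangles $a_0a_1a_k$, where $2\leq k\leq n-1$, all lie on the same side of their common edge $a_0a_1$. Hence every interior point of $P$ close enough to the midpoint of that edge is interior to all of them.

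\begin{lemma}\label{lem:glower}
If $p$ is interior to the triangle $a_0a_1a_k$ whenever $2\leq k\leq n-1$, then $\FF(P^\star)$ has diameter at least $2n-6$.
\end{lemma}
\begin{proof}
Let $G^-$ consist of the $n-3$ diagonals of $P$ at $a_0$ and the three spokes that subdivide the triangle $a_0a_1a_2$. Let $G^+$ consist of the $n-3$ diagonals of $P$ at $a_1$ and the three spokes that subdivide the triangle $a_0a_1a_{n-1}$. These are triangulations of $P^\star$ with no chord in common. Along a path from $G^-$ to $G^+$, at least $n-3$ flips remove a chord of $G^-$ and at least $n-3$ flips introduce a chord of $G^+$.

No flip does both. Indeed, a convex quadrilateral with diagonals $a_0a_j$ and $a_1a_i$ contains the triangle $a_0a_1a_j$. It then has $p$ in its interior, and cannot be the union of two triangles of a triangulation of $P^\star$. The path therefore has length at least $2(n-3)$.
\end{proof}

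Theorem \ref{thm:geom} follows from Lemmas \ref{lem:gupper} and \ref{lem:glower}. Counting the flips that exchange an initial arc directly for a final one, as in the last proof, is a familiar device; see for instance \cite{Wang}.

\end{document}
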